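\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Torus bundles and Luttinger surgeries]{Torus bundles over the torus and \\ Luttinger surgeries on the $4$-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every oriented torus bundle over the torus carries a symplectic form which is obtained from the standard $4$-torus by a sequence of Luttinger surgeries, as conjectured by Ho and Li. We also determine when two invariant symplectic forms on such bundles are related by Luttinger surgeries. Leaving aside the linear $4$-tori with no Lagrangian subtorus, a complete invariant is a refinement of the volume with values in $\R\otimes_\Q\R$, analogous to Dehn's invariant of a rectangle.
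\end{abstract}

\maketitle

\section{Introduction}

The only closed $4$-manifolds known to carry a symplectic form with torsion canonical class are the K3 surface, the Enriques surface and the orientable torus bundles over the torus. Ho and Li showed that Luttinger surgery preserves the class of these \emph{symplectic Calabi--Yau surfaces}, and conjectured a positive answer to the following question:

\smallskip
\textit{Does every oriented torus bundle over the torus have a symplectic form which can be obtained from $(T^4,\omega_\std)$ by Luttinger surgeries?} \cite[Conjecture~4.9]{HL}
\smallskip

\noindent Here $\omega_\std$ is the product of two area forms of area one. We call two symplectic $4$-manifolds \emph{Luttinger equivalent} if a finite sequence of Luttinger surgeries along Lagrangian tori turns the first into a manifold symplectomorphic to the second.

A torus bundle has many symplectic forms \cite{Geiges}. The natural ones are \emph{invariant}, meaning that they are preserved by the locally defined translations of the fibers, and they realize all cohomology classes of positive square. So one can ask for more:

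\smallskip
\textit{When are two torus bundles with invariant symplectic forms Luttinger equivalent?}
\smallskip

\noindent For integral forms this is a case of Auroux's question of whether the characteristic numbers determine the Luttinger equivalence class \cite[Question~2.6]{Auroux}, which has a negative answer in general \cite{Iida}.

Our first theorem proves the conjecture.

\begin{thmA}
Every oriented torus bundle $X$ over the torus carries a symplectic form $\omega$, compatible with its orientation, such that $(X,\omega)$ is Luttinger equivalent to $(T^4,\omega_\std)$. One can take for $\omega$ any invariant symplectic form whose class is rational and has square $2$.
\end{thmA}

Two families were accessible before. Auroux, Donaldson and Katzarkov \cite{ADK} showed that a Luttinger surgery on $S^1\times M$, with $M$ a fibered $3$-manifold, can change the monodromy of $M$ by any Dehn twist. This covers the torus bundles of the form $S^1\times M$. (The survey \cite[\S2.3]{Auroux} mentions surface bundles over $T^2$ in general, without a proof.) Ho and Li verified their conjecture for three of the eight classes in Geiges' list, all of them Lagrangian torus bundles, by surgery along fibers. Later, Baykur \cite{Baykur} proposed to approach the conjecture through genus-$3$ Lefschetz pencils, allowing surgeries along Klein bottles as well. The total spaces of many such pencils have been identified with torus bundles up to homeomorphism, by Hamada--Hayano \cite{HH} and by Huang \cite{Huang}. Theorem~A covers all bundles, identifies them up to diffeomorphism, and uses only tori. The main difficulty lies in the bundles whose monodromy group is infinite and contains $-I$. Over a loop with monodromy $-I$, a circle in the fiber that returns to itself sweeps out a Klein bottle instead of a torus.

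For irrational forms, equality of volumes is not enough. Write $[\omega]=\sum r_ia_i$ with $r_i\in\R$ and $a_i\in H^2(X;\Q)$, and define the \emph{refined volume}
\[
V(\omega)=\sum_{i,j}(a_i\cdot a_j)\; r_i\otimes r_j\ \in\ \R\otimes_\Q\R ,
\]
using the symplectic orientation. Call a $4$-torus with a linear symplectic form \emph{rigid} if it has no Lagrangian $2$-dimensional subtorus.

\begin{thmB}
Let $(X,\omega)$ and $(X',\omega')$ be torus bundles over the torus with invariant symplectic forms.
\begin{enumerate}
\item If neither is a rigid torus, they are Luttinger equivalent if and only if $V(\omega)=V(\omega')$.
\item If they are Luttinger equivalent and one is a rigid torus, then so is the other, and there is an isometry $H_2(X;\Z)\to H_2(X';\Z)$ preserving symplectic areas.
\end{enumerate}
\end{thmB}

The proofs rest on surgeries that preserve a circle action and its moment map. Such a surgery may destroy the given torus fibration, but it leaves enough structure to recognize the new symplectic form. Switching once from one circle action to another takes care of the monodromy $-I$, and brings every bundle to a linear $4$-torus. There the problem becomes one about rational quadratic forms. This is carried out in Section~\ref{ProofA}, where we prove Theorem~A. In Section~\ref{Periods} we prove Theorem~B and discuss some consequences.

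\section{Background}

We fix our conventions on torus bundles and Luttinger surgery; see \cite{SF,Geiges} and \cite{ADK,HL} for fuller accounts.

Let $T^2=\R^2/\Z^2$. A \emph{torus bundle} will mean a smooth $T^2$-bundle $\pi\colon X\to T^2$ with orientable total space. The diffeomorphism group of $T^2$ retracts onto the affine group \cite{EE}, so the bundle has an atlas with transition maps
\[
(b,z)\longmapsto (b,\,Cz+g(b)),\qquad C\in\SL_2(\Z).
\]
A form on $X$ is \emph{invariant} if, for some torus bundle structure on $X$ and some such atlas, it is preserved by the translations of $T^2$ in each chart. We write $\partial_1,\partial_2$ for the local vector fields generating these translations.

The monodromies along a basis of $\pi_1(T^2)$ are commuting matrices $A,B\in\SL_2(\Z)$. Any homomorphism from $\Z^2$ to a cyclic group kills a primitive vector, and abelian subgroups of $\mathrm{PSL}_2(\Z)$ are cyclic. Hence we can, and always will, choose the basis so that $B=\pm I$ \cite{SF}.

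Let $L$ be a Lagrangian torus in a symplectic $4$-manifold $(X,\omega)$. Choose a Weinstein neighborhood $U=T^2\times D$, with $D\subset\R^2$ a disk and $\omega=dp_1\wedge dq_1+dp_2\wedge dq_2$. Given a primitive $\gamma\in\Z^2$ and $k\in\Z$, take a degree $k$ map $\vartheta$ from a collar of $\partial D$ to $\R/\Z$ which is locally a function of $\langle p,\gamma\rangle$. \emph{Luttinger surgery} \cite{Luttinger,ADK} removes $U$ and glues it back by the symplectomorphism
\begin{equation}\label{glue}
(q,p)\longmapsto(q+\vartheta(p)\gamma,\;p).
\end{equation}
It is undone by another Luttinger surgery, so Luttinger equivalence, which we denote by $\sim$, is an equivalence relation. The map \eqref{glue} preserves $p$ and commutes with translations in $q$. It changes the relative Euler class of the principal bundle $U\to D$ by $\pm k\gamma$, which can be any element of $\Z^2$.

The following two results are needed only for Theorem~B(2). A Luttinger surgery on a symplectic Calabi--Yau surface gives a symplectic Calabi--Yau surface \cite[Proposition~4.6]{HL}; this relies on Welschinger's theorem \cite{Welschinger} that exceptional spheres can be made disjoint from a Lagrangian torus. And every symplectic Calabi--Yau surface has $b_1\le4$, by Bauer \cite{Bauer} and Li \cite{Li}.

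\section{Proof of Theorem~A}\label{ProofA}

We begin with the refined volume. For $a\in H^2(X;\R)$ and a $\Q$-linear map $\ell\colon\R\to\Q$, let $a_\ell\in H^2(X;\Q)$ be the class obtained by applying $\ell$ to the coefficients. If $a=[\omega]$, then
\begin{equation}\label{gram}
(\ell\otimes m)\,V(\omega)=a_\ell\cdot a_m ,
\end{equation}
and these numbers, for all $\ell$ and $m$, determine $V(\omega)$.

Let $W$ be the complement of the interior of a Weinstein neighborhood $U$ of a Lagrangian torus. Since $a|_U=0$, each $a_\ell$ lifts to $H^2(X,U;\Q)=H^2(W,\partial W;\Q)$, and $a_\ell\cdot a_m$ is the product of the lifts evaluated on $[W,\partial W]$. The product of two relative classes depends only on their images in $H^2(W;\Q)$. These images are determined by $\omega|_W$, which the surgery does not change. This proves:

\begin{lemma}\label{volume}
Luttinger equivalent closed symplectic $4$-manifolds have the same refined volume.
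\end{lemma}

Next we need a way to recognize the form produced by a surgery. Let $\omega_0,\omega_1$ be cohomologous symplectic forms on a closed connected $4$-manifold, and suppose that $\iota_R\omega_0=\iota_R\omega_1=\beta$ for a nowhere zero vector field $R$. Put $\omega_t=(1-t)\omega_0+t\omega_1$. Then $\iota_R(\omega_t^2)=2\beta\wedge\omega_t$ is an affine function of $t$. As $\iota_R$ is injective on $4$-forms,
\[
\omega_t^2=(1-t)\,\omega_0^2+t\,\omega_1^2 .
\]
The volume forms $\omega_0^2$ and $\omega_1^2$ have the same integral, hence the same sign. So each $\omega_t$ is symplectic and Moser's theorem applies. On $T^4$, if $R$ and $\beta$ have constant coefficients, we can take for $\omega_1$ the average of $\omega_0$ over all translations. We have shown:

\begin{lemma}\label{moser}
Two cohomologous symplectic forms on a closed connected $4$-manifold which have the same contraction with a nowhere zero vector field are isotopic. In particular, a symplectic form on $T^4$ whose contraction with a nonzero constant vector field has constant coefficients is isotopic to a linear form.
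\end{lemma}

Our first surgeries are along Lagrangian fibers, as in \cite[\S2.2]{HL}. Suppose that $T^2$ acts freely and symplectically on a closed connected $(X,\omega)$ with Lagrangian orbits, and let $\pi\colon X\to S$ be the quotient. The forms $\iota_{\partial_i}\omega$ are closed and basic, so they equal $\pi^*\theta_i$ for a closed coframe $\theta_1,\theta_2$ on $S$. The dual vector fields commute, and their flows identify $S$ with the quotient of $\R^2$ by a lattice, with $\theta_1,\theta_2$ constant.

A local Lagrangian section gives a Weinstein neighborhood of an orbit in which the action is by translation in $q$. By \eqref{glue}, surgery along this orbit gives another such action, with the same $S$ and $\theta_i$, and we may prescribe the new Euler class in $H^2(S;\Z^2)=\Z^2$. Take it to be zero. The result is then the $4$-torus $T^2\times S$, with a form that is isotopic to a linear one by Lemma~\ref{moser}. This linear torus is not rigid, since the orbits have area zero.

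Now suppose that $X$ is a linear torus and that $\pi$ is the quotient by a Lagrangian subtorus. For every $2$-form $\sigma$ on $S$, the form $\omega+\pi^*\sigma$ is symplectic, because $\omega\wedge\pi^*\sigma=0$. By Lemma~\ref{moser} its isotopy class depends only on $\int_S\sigma$, so we may assume that $\sigma$ vanishes near a point $b$. Perform the same nontrivial surgery along $\pi^{-1}(b)$ for $\omega$ and for $\omega+\pi^*\sigma$. We obtain forms $\omega'$ and $\omega'+\pi'^*\sigma$ on one principal bundle $\pi'\colon X'\to S$ with nonzero Euler class. A nonzero component of the Euler class spans $H^2(S;\R)$ and pulls back to zero, so $\pi'^*\sigma$ is exact. The two forms on $X'$ are therefore isotopic by Lemma~\ref{moser}, and $(X,\omega)\sim(X,\omega+\pi^*\sigma)$.

To restate this, fix an orientation of $T^4$ and identify each class $a\in H^2(T^4;\R)$ of positive square with its linear representative. A nonzero rational class $e$ with $e^2=0$ is decomposable. It is thus of the form $[\pi^*\sigma]$, where $\pi$ is the quotient by a $2$-dimensional subtorus, and this subtorus is Lagrangian exactly when $a\cdot e=0$. So the last three paragraphs prove:

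\begin{lemma}\label{slide}
\textup{(1)} A closed connected symplectic $4$-manifold with a free symplectic $T^2$-action with Lagrangian orbits is Luttinger equivalent to a nonrigid linear torus.

\textup{(2)} Let $a\in H^2(T^4;\R)$ and $e\in H^2(T^4;\Q)$ satisfy $a^2>0$ and $e^2=a\cdot e=0$. Then $a\sim a+te$ for all $t\in\R$.
\end{lemma}

We call the move in (2) a \emph{slide along $e$}. Slides are enough to compare nonrigid linear tori. Fix $e,f\in H^2(T^4;\Q)$ with $e^2=f^2=0$ and $e\cdot f=1$, and let $N\subset H^2(T^4;\Q)$ be their orthogonal complement. The group $\SL_4(\Z)$ acts transitively on $2$-dimensional subtori, so a nonrigid torus is symplectomorphic to one with $a\cdot e=0$. After a slide along $e$, its class is some $w\in N\otimes\R$.

Let $v\in N$ have $v^2=2c\neq0$, and set
\[
e'=v+cf-e,\qquad t=-(w\cdot v)/c .
\]
Then $e'^2=0$ and $(w+te)\cdot e'=0$. Sliding along $e$, $e'$ and $f$ in turn gives
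\[
w\ \sim\ w+te\ \sim\ w+te+te'=w+tv+tcf\ \sim\ w+tv .
\]
The last class is the image of $w$ under the reflection in $v$. (The computation is modeled on the familiar ones with Eichler transvections.) Reflections generate the rational orthogonal group $O(N)$, so $w\sim gw$ for all $g\in O(N)$.

Let $P(w)\subset N$ be the subspace formed by all the $w_\ell$. It is the smallest rational subspace whose real span contains $w$. Write $P(w)=P_0\oplus P_1$, with $P_1$ the radical of the intersection form on $P(w)$. The vectors of $P_1$ have square zero and are orthogonal to all of $P(w)$, so slides along a basis of $P_1$ remove the $P_1$-component of $w$. We may therefore assume that $P(w)$ is nondegenerate.

Suppose that $w$ and $w'$ are normalized in this way and have the same refined volume. By \eqref{gram}, $w_\ell\cdot w_m=w'_\ell\cdot w'_m$ for all $\ell,m$. By nondegeneracy, $w_\ell=0$ if and only if $w'_\ell=0$. Hence $w_\ell\mapsto w'_\ell$ is a well-defined isometry $P(w)\to P(w')$. Witt's theorem extends it to some $g\in O(N)$, and then $w'=gw\sim w$. Together with Lemma~\ref{volume}, this gives:

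\begin{lemma}\label{linear}
Two nonrigid linear tori are Luttinger equivalent if and only if they have the same refined volume.
\end{lemma}

We turn to the surgeries that simplify the monodromy. A \emph{fibered circle action} on a closed $(X,\omega)$ is an action of $\R/\Z$ whose generator $R$ satisfies
\[
\iota_R\omega=\lambda\,ds ,
\]
where $\lambda\neq0$ is a constant and $s\colon X\to\R/\Z$ is a fibration with connected fiber $Y$. The action preserves $\omega$ and $s$. So $X$ is equivariantly the mapping torus $Y\times[0,1]/(y,1)\sim(\Phi(y),0)$ of an equivariant orientation-preserving diffeomorphism $\Phi$. The equivariant isotopy class of $\Phi$ determines the triple $(X,R,s)$ up to diffeomorphism.

Let $L\subset Y$ be an embedded torus which is a union of free orbits. Choose an invariant collar $L\times[-1,1]$ with coordinates $(q,t)$, where $q\in T^2$ and $R$ is constant. For $v\in\Z^2=H_1(L;\Z)$, the \emph{twist along $L$} is
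\[
\tau_{L,v}(q,t)=(q+\chi(t)v,\;t),
\]
where $\chi$ is $0$ near $-1$ and $1$ near $1$. Up to equivariant isotopy it depends only on $v$ and the cooriented torus $L$.

Place $L$ in the fiber $s=1/2$. The function $t$ is $R$-invariant, so it Poisson commutes with $s$. Thus $(s,t)$ is a fibration by Lagrangian tori near $L$, and its action-angle coordinates \cite{Duistermaat} form a Weinstein neighborhood. In these coordinates $s$ is a function of $p$ and $R$ generates translations in $q$. So the gluing \eqref{glue} preserves $R$ and $s$, and the equation $\iota_R\omega=\lambda\,ds$ survives the surgery.

The new triple $(X,R,s)$ depends, up to diffeomorphism, only on the homotopy class of $\vartheta$. To identify it, we can take $D$ to be a small square in the $(s,t)$-plane and $\vartheta$ to be supported on the side where $s$ is largest. The surgery then amounts to cutting $X$ along one fiber of $s$ and regluing by $\tau_{L,\pm k\gamma}$. We conclude:

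\begin{lemma}\label{twist}
Suppose that $(X,\omega)$ has a fibered circle action with fiber $Y$, constant $\lambda$ and monodromy $\Phi$. For any twist $\tau_{L,v}$ of $Y$, there is a Luttinger surgery on $X$ whose result has a fibered circle action with the same $Y$ and $\lambda$, and with monodromy $\Phi\circ\tau_{L,v}$.
\end{lemma}

Suppose in particular that $Y=T^2\times\R/\Z$, with coordinates $(z,u)$ and $R=\partial_u$. Then $\Phi(z,u)=(h(z),u+g(z))$ with $h$ orientation-preserving. So $\Phi$ is equivariantly isotopic to an element of the stabilizer of $\partial_u$ in $\SL_3(\Z)$. This stabilizer is generated by the four transvections which add $z_1$ to $z_2$ or to $u$, and $z_2$ to $z_1$ or to $u$. Each is equivariantly isotopic to a twist along $\{z_1=0\}$ or $\{z_2=0\}$.

By Lemma~\ref{twist} we can therefore make the monodromy trivial. We arrive at $T^4$ with $\iota_{\partial_u}\omega=\lambda\,ds$. This form is isotopic to a linear one by Lemma~\ref{moser}, and the subtorus $\{z_1=s=0\}$ has area zero. Hence:

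\begin{lemma}\label{threetorus}
Suppose that $(X,\omega)$ has a fibered circle action whose fiber is a $3$-torus, on which the circle acts freely by translations. Then $(X,\omega)$ is Luttinger equivalent to a nonrigid linear torus.
\end{lemma}

We can now treat an arbitrary bundle.

\begin{proposition}\label{reduce}
A torus bundle with an invariant symplectic form is either a rigid torus or Luttinger equivalent to a nonrigid linear torus.
\end{proposition}

\begin{proof}
The form $\omega$ restricts to $x\,dz_1\wedge dz_2$ on every fiber, for a constant $x$. The local $1$-forms $\eta_i=\iota_{\partial_i}\omega$ are closed and invariant.

\smallskip
\noindent\emph{Case 1: $x=0$.} Here $\eta_i=\pi^*\theta_i$, and $\theta_1\wedge\theta_2$ is a globally defined area form on the base. On the universal cover of the base write $\theta_i=dF_i$. The deck transformations act on $(F_1,F_2)$ by commuting affine maps, whose linear parts are dual to the monodromy matrices.

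Suppose that some monodromy matrix does not have $1$ as an eigenvalue. The corresponding affine map has a unique fixed point, which the others must also fix, and we may take it to be the origin. Then $F_1\,dF_2-F_2\,dF_1$ descends to the base. This makes the area form exact, a contradiction. So $B=I$ and $A$ is unipotent.

If $A=I$, the bundle is principal and Lemma~\ref{slide}(1) applies. Otherwise we may assume that $A=\sm1n01$ with $n\ne0$. Then $R=\partial_1$ generates a global free circle action, and $\theta_1$ is globally defined. The two deck transformations act by
\[
(F_1,F_2)\mapsto(F_1+\lambda,\ F_2\pm nF_1+c),\qquad (F_1,F_2)\mapsto(F_1+t_1,\ F_2+t_2).
\]
They commute, so $t_1=0$. Also $\lambda\neq0$, since $\theta_1$ has no zeros and so is not exact. Thus $\theta_1=\lambda\,ds$, where $s$ fibers the base over $\R/\Z$ with connected fibers, along which the monodromy is $B=I$. Over such a circle the bundle is a trivial principal bundle, and Lemma~\ref{threetorus} applies.

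\smallskip
From now on $x\ne0$. The common kernel of $\eta_1$ and $\eta_2$ is a flat connection with affine holonomy. In flat charts $\omega=x\,dz_1\wedge dz_2+\pi^*\sigma$, where $\sigma$ is an area form on the base, which we may take to be constant by Moser's theorem. So $X$ is the quotient $X(\phi,\psi)$ of $T^2\times\R^2$ by
\[
(z,u,s+1)\sim(\phi(z),u,s),\qquad (z,u+1,s)\sim(\psi(z),u,s),
\]
for commuting affine maps $\phi,\psi$ of $T^2$ with linear parts $A,B$, and
\begin{equation}\label{flat}
\omega=x\,dz_1\wedge dz_2+y\,du\wedge ds,\qquad xy\neq0 .
\end{equation}
A change of basis of $\pi_1(T^2)$ gives a description of the same kind. The fiber $Y$ of $s$ is the mapping torus of $\psi$, and the monodromy of $s$ is $\Phi(z,u)=(\phi(z),u)$.

\smallskip
\noindent\emph{Case 2: $x\neq0$ and $B=I$.} Write $\psi(z)=z+v$ with $v\in\R^2$. Since $\phi$ and $\psi$ commute, $(A-I)v\in\Z^2$. We have $Y=\R^3/\Gamma$, where $\Gamma$ is generated by $\Z^2\times0$ and $(-v,1)$, and $\Phi$ is affine.

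If $A=I$, then $(X,\omega)$ is a linear torus and there is nothing to prove. If $A\ne I$ is unipotent, the linear part of $\Phi$ fixes exactly the plane spanned by $\partial_u$ and the eigenvector of $A$. This plane is Lagrangian, and it is rational with respect to $\Gamma$ because the linear part of $\Phi$ preserves $\Gamma$. It defines a free symplectic $T^2$-action on $X$, and Lemma~\ref{slide}(1) applies. Finally, if $1$ is not an eigenvalue of $A$, then $v$ is rational. So some multiple $R=n\partial_u$ is a primitive vector of $\Gamma$. As $\iota_R\omega=ny\,ds$, Lemma~\ref{threetorus} applies.

\smallskip
\noindent\emph{Case 3: $x\neq0$ and $B=-I$.} Move the origin of $T^2$ so that $\psi(z)=-z$. Then $\phi(z)=Az+w$ with $2w\in\Z^2$. The vector field $R=2\partial_u$ generates a fibered circle action with $\lambda=2y$. Its orbits in $Y$ are free, except for the four on which $2z=0$.

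Consider the diffeomorphism $(z_1,z_2,u)\mapsto(z_1+2z_2,z_2,u)$ of $Y$ induced by $\sm1201$. Choose a smooth odd function $g\colon\R\to\R$ which satisfies $g(t+\frac12)=g(t)+1$ and vanishes on $[-\frac15,\frac15]$. For $r\in[0,1]$, the maps
\[
(z_1,z_2)\longmapsto\big(z_1+2(1-r)z_2+r\,g(z_2),\ z_2\big)
\]
are diffeomorphisms of $T^2$ commuting with $-I$, so they define an equivariant isotopy of $Y$. The two circles $z_2=\pm\frac14$ are exchanged by $-I$. They sweep out a single embedded torus $L\subset Y$ made of free orbits, with coordinates $z_1$ modulo $1$ and $u$ modulo $2$. At $r=1$ our isotopy ends at the twist along $L$ in the $z_1$-direction. In the same way, $\sm1021$ induces a twist up to equivariant isotopy.

Every element of $\SL_2(\Z/2)\cong S_3$ is conjugate to the reduction of one of
\[
I,\qquad \sm0{-1}10,\qquad \sm0{-1}1{-1},
\]
and $\SL_2(\Z)\to\SL_2(\Z/2)$ is onto. So there is a matrix $A'\in\SL_2(\Z)$ of finite order with $A'\equiv A$ modulo $2$. The kernel of reduction modulo $2$ is generated by $-I$, $\sm1201$ and $\sm1021$. Replacing $A'$ by $-A'$ if necessary, we can write $A^{-1}A'$ as a word in the last two matrices. Put $\phi'(z)=A'z+w$. By Lemma~\ref{twist},
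\[
(X,\omega)\sim\big(X(\phi',-I),\omega'\big)\qquad\text{with}\qquad\iota_R\omega'=2y\,ds .
\]

We claim that $\omega'$ is isotopic to a form of type \eqref{flat}. As $H^1(Y;\R)$ is spanned by $du$, the new manifold has $b_1=2$. Its Euler characteristic is zero, so $b_2=2$. The forms $dz_1\wedge dz_2$ and $du\wedge ds$ have square zero and nonzero product, so their classes are a basis. Hence $\omega'$ is cohomologous to some $\omega''=x'\,dz_1\wedge dz_2+y'\,du\wedge ds$, with $x'y'\neq0$ because $[\omega']^2\ne0$. Take a loop on which $s$ has degree one, and integrate both forms over the $2$-cycle that it sweeps out under the circle action. This gives $2y=2y'$. So $\iota_R\omega'=\iota_R\omega''$, and the claim follows from Lemma~\ref{moser}.

The monodromy group $\langle A',-I\rangle$ of the new bundle is a nontrivial finite subgroup of $\SL_2(\Z)$, hence cyclic. After a change of basis of $\pi_1(T^2)$, the second monodromy is $I$ and the first generates this group. A nontrivial element of finite order in $\SL_2(\Z)$ does not have $1$ as an eigenvalue. So the last part of Case~2 applies, now with a different circle action.
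\end{proof}

It remains to produce invariant forms in prescribed classes. The existence of symplectic forms in all classes of nonzero square goes back to Geiges \cite{Geiges}; we include a construction, since we need the forms to be invariant. Let $X$ be any torus bundle, and let $Y$ be its restriction to a circle with monodromy $B=\pm I$. Then $Y$ is the mapping torus of $B$, and $X$ is the mapping torus of a map $\Phi(z,u)=(Az+g(u),u)$ of $Y$, with $g\colon\R\to\R^2$.

If $B=-I$, then $g(u+1)+g(u)$ is a constant $k\in\Z^2$, and we can deform $g$ linearly to the constant $k/2$. So $X=X(\phi,-I)$. As in Case~3, the forms \eqref{flat} represent all classes of nonzero square.

If $B=I$, we can deform $g$ to a linear map, so that $\Phi\in\SL_3(\Z)$. Since $\Phi^*du=du$, the fixed space of $\Phi$ is nonzero. Suppose first that it is a line $\R R$, so that $b_1(X)=b_2(X)=2$. Put $\Omega=\iota_R(dz_1\wedge dz_2\wedge du)$, and choose a smooth path $\alpha_s$ of constant $1$-forms on $T^3$ with $\alpha_s(R)=1$ and $\alpha_{s+1}=\Phi^*\alpha_s$. Then $\Omega$ and $\alpha_s\wedge ds$ are closed invariant forms on $X$ of square zero, and their product is a volume form. Their combinations represent all classes, and are symplectic whenever the class has nonzero square.

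If the fixed space has dimension at least two, then a $2$-torus acts freely on $X$, making it a principal bundle over a torus. Either $X=T^4$, where we use linear forms, or $b_1(X)=3$ and $b_2(X)=4$. In the latter case let $\alpha_1,\alpha_2$ be the components of a connection form, and let $\beta_1,\beta_2$ be the pullbacks of a constant coframe on the base. The four forms $\alpha_i\wedge\beta_j$ are closed and invariant. Their products are constant multiples of one volume form and define a nondegenerate pairing, so their classes are a basis. Again a combination is symplectic whenever its class has nonzero square. We have proved:

\begin{lemma}\label{exist}
Every class of nonzero square in $H^2(X;\R)$ is represented by an invariant symplectic form. If $b_1(X)=2$, the form can be taken invariant for any given torus bundle structure.
\end{lemma}

Now let $X$ be an oriented torus bundle. It fibers over the circle, so it has signature zero, and we have seen that $b_2(X)\ge2$. A unimodular form of signature zero is a sum of hyperbolic planes over $\Q$. So there is a rational class of square $2$, and Lemma~\ref{exist} represents it by an invariant symplectic form.

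Let $\omega$ be any such form. Then $V(\omega)=2(1\otimes1)=V(\omega_\std)$. Moreover $(X,\omega)$ is not a rigid torus, because a rational symplectic vector space has a rational Lagrangian subspace. By Proposition~\ref{reduce}, $(X,\omega)$ is Luttinger equivalent to a nonrigid linear torus. This torus has refined volume $V(\omega_\std)$ by Lemma~\ref{volume}, so it is equivalent to $(T^4,\omega_\std)$ by Lemma~\ref{linear}. Theorem~A is proved. \qed

\begin{remark}
As in Auroux's question, our surgeries are performed one after another. For a bundle with $B=I$, a single link of linear Lagrangian tori in $(T^4,\omega_\std)$ suffices. Indeed, conjugate $\Phi\in\SL_3(\Z)$ into the stabilizer of a coordinate vector, write it as a product of twists, and place the corresponding tori in distinct fibers of $s$. In Case~3 the two circle actions give families of tori that meet, and we do not claim that a single link suffices there.
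\end{remark}

\section{Irrational periods and rigid tori}\label{Periods}

Most of Theorem~B is already in hand. What is left is to control arbitrary Lagrangian tori, linear or not, in the manifolds obtained from a rigid torus.

\begin{proof}[Proof of Theorem~B]
(1) The condition is necessary by Lemma~\ref{volume}. Conversely, suppose that it holds. By Proposition~\ref{reduce} and Lemma~\ref{volume}, the two manifolds are equivalent to nonrigid linear tori with the same refined volume, and these are equivalent by Lemma~\ref{linear}.

(2) Write $\bar H_2$ for integral second homology modulo torsion. Call a symplectic Calabi--Yau surface $M$ \emph{anisotropic} if $b_1(M)=4$ and no nonzero class in $\bar H_2(M)$ has both square zero and area zero. Every class of square zero in $H_2(T^4;\Z)$ is a multiple of the class of a subtorus. So a linear torus is anisotropic if and only if it is rigid.

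Let $M'$ be obtained from an anisotropic $M$ by Luttinger surgery along $L$. Let $L'\subset M'$ be the core torus, and let $W$ be the common exterior. The sequence of the pair $(M,W)$ reads
\[
H_2(W;\Z)\to H_2(M;\Z)\xrightarrow{\ \cdot[L]\ }\Z\to H_1(W;\Z)\to H_1(M;\Z)\to0 ,
\]
and similarly for $(M',W)$. The class of $L$ has square zero and area zero, so it is torsion. Hence $b_1(W)=5$ and $H_2(W;\Z)\to H_2(M;\Z)$ is onto. If $[L']$ were not torsion, we would get $b_1(M')=b_1(W)=5$. This is impossible, since $M'$ is a symplectic Calabi--Yau surface. So $[L']$ is torsion, $b_1(M')=4$, and $H_2(W;\Z)\to H_2(M';\Z)$ is onto.

Both $\bar H_2(M)$ and $\bar H_2(M')$ are thus the quotient of $H_2(W;\Z)$ by the radical of its intersection form. The resulting isometry preserves areas, because the two symplectic forms agree on $W$. In particular $M'$ is anisotropic.

By induction, every manifold Luttinger equivalent to a rigid torus is anisotropic, with the same intersection lattice and areas. It cannot be equivalent to a nonrigid linear torus. If it is a torus bundle with an invariant form, it is then a rigid torus by Proposition~\ref{reduce}.
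\end{proof}

\begin{remark}
Let $T^2(x)$ be a torus of area $x>0$. The refined volume of $T^2(x)\times T^2(y)$ is $x\otimes y+y\otimes x$. By Theorem~B and unique factorization in the symmetric algebra of $\R$ over $\Q$, the product $T^2(x')\times T^2(y')$ is Luttinger equivalent to it if and only if $\{x',y'\}=\{rx,y/r\}$ for a positive rational $r$. For example, $T^2(1)\times T^2(4)\sim T^2(2)\times T^2(2)$, while $T^2(1)\times T^2(2)$ is not equivalent to $T^2(\sqrt2)\times T^2(\sqrt2)$. This is the same kind of obstruction that Dehn \cite{Dehn} found for cutting rectangles into rectangles. It also shows that Theorem~A fails if rationality is dropped, even when the volume is correct.
\end{remark}

\begin{remark}
If $b_1(X)=2$, both theorems apply to every symplectic form $\omega$ for which the fibers are symplectic. By Lemma~\ref{exist} there is a cohomologous form $\omega'$ which is invariant for the same fibration, and it orients the fibers in the same way. Let $\sigma$ be an area form on the base with $\omega\wedge\pi^*\sigma>0$. The forms $\omega+K\pi^*\sigma$ and $\omega'+K\pi^*\sigma$ are symplectic for all $K\ge0$, and so are their convex combinations when $K$ is large. Thus $\omega$ and $\omega'$ are deformation equivalent. On a closed $4$-manifold with $b^+=1$, cohomologous deformation equivalent symplectic forms are isotopic \cite{McDuff,LiLiu}.
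\end{remark}

\begin{remark}
We have not shown that every manifold obtained from $T^4$ by Luttinger surgeries is a torus bundle. Nor do our arguments address the companion conjecture \cite[Conjecture~4.8]{HL}, that Luttinger surgery preserves the diffeomorphism types of the K3 and Enriques surfaces.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Auroux} D. Auroux, \emph{Some open questions about symplectic $4$-manifolds, singular plane curves, and braid group factorizations}, European Congress of Mathematics, Eur. Math. Soc., Z\"urich, 2005; arXiv:math/0410119.

\bibitem{ADK} D. Auroux, S. K. Donaldson and L. Katzarkov, \emph{Luttinger surgery along Lagrangian tori and non-isotopy for singular symplectic plane curves}, Math. Ann. 326 (2003), 185--203.

\bibitem{Bauer} S. Bauer, \emph{Almost complex $4$-manifolds with vanishing first Chern class}, J. Differential Geom. 79 (2008), 25--32.

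\bibitem{Baykur} R. \.{I}. Baykur, \emph{Small symplectic Calabi--Yau surfaces and exotic $4$-manifolds via genus-$3$ pencils}, arXiv:1511.05951.

\bibitem{Dehn} M. Dehn, \emph{\"Uber Zerlegung von Rechtecken in Rechtecke}, Math. Ann. 57 (1903), 314--332.

\bibitem{Duistermaat} J. J. Duistermaat, \emph{On global action-angle coordinates}, Comm. Pure Appl. Math. 33 (1980), 687--706.

\bibitem{EE} C. J. Earle and J. Eells, \emph{A fibre bundle description of Teichm\"uller theory}, J. Differential Geom. 3 (1969), 19--43.

\bibitem{Geiges} H. Geiges, \emph{Symplectic structures on $T^2$-bundles over $T^2$}, Duke Math. J. 67 (1992), 539--555.

\bibitem{HH} N. Hamada and K. Hayano, \emph{Topology of holomorphic Lefschetz pencils on the four-torus}, Algebr. Geom. Topol. 18 (2018), 1515--1572.

\bibitem{HL} C.-I. Ho and T.-J. Li, \emph{Luttinger surgery and Kodaira dimension}, Asian J. Math. 16 (2012), 299--318; arXiv:1108.0479.

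\bibitem{Huang} E. Huang, \emph{Genus-$3$ Lefschetz pencils on torus bundles}, arXiv:2610.06440.

\bibitem{Iida} N. Iida, \emph{On Auroux's Luttinger-surgery uniqueness question}, arXiv:2609.29561.

\bibitem{Li} T.-J. Li, \emph{Quaternionic bundles and Betti numbers of symplectic $4$-manifolds with Kodaira dimension zero}, Int. Math. Res. Not. (2006), Art. ID 37385.

\bibitem{LiLiu} T.-J. Li and A.-K. Liu, \emph{Uniqueness of symplectic canonical class, surface cone and symplectic cone of $4$-manifolds with $b^+=1$}, J. Differential Geom. 58 (2001), 331--370.

\bibitem{Luttinger} K. M. Luttinger, \emph{Lagrangian tori in $\R^4$}, J. Differential Geom. 42 (1995), 220--228.

\bibitem{McDuff} D. McDuff, \emph{From symplectic deformation to isotopy}, Topics in symplectic $4$-manifolds (Irvine, CA, 1996), 85--99, Int. Press, Cambridge, MA, 1998.

\bibitem{SF} K. Sakamoto and S. Fukuhara, \emph{Classification of $T^2$-bundles over $T^2$}, Tokyo J. Math. 6 (1983), 311--327.

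\bibitem{Welschinger} J.-Y. Welschinger, \emph{Effective classes and Lagrangian tori in symplectic four-manifolds}, J. Symplectic Geom. 5 (2007), 9--18.

\end{thebibliography}
\end{document}
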